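\documentclass[a4paper,reqno]{amsart}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\D}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tQ}{\widetilde{\mathcal{Q}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quadratic sparse domination by a stopped energy]
{Quadratic sparse domination for non-integral Square Functions by a Stopped Energy Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

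\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bailey, Brocchi and Reguera that a non-integral square function $S$ on a doubling space $M$ satisfies
\[
\int_M (Sf)^2|g|\D\mu\le c\sum_{P\in\cS}\av{f}{p_0,5P}^2\,\av{g}{(q_0/2)',5P}\,|P|
\]
for a sparse family of cubes $\cS$. The stopping time involves only the averages of $f$ and $g$, and the contribution of each stopping cube is estimated by telescoping the $L^2$ energy of the semigroup. No maximal operator and no weak-type bound for $S$ is needed. The Cotlar inequality and the volume growth condition assumed in the original theorem turn out to be superfluous.
\end{abstract}

\maketitle

\section{Introduction}

The sharp weighted bounds for classical square functions, due to Lerner \cite{Ler11}, come from a sparse domination that is quadratic in $f$. For square functions such as
\[
G_Lf=\Big(\int_0^\infty|\sqrt t\,\nabla e^{-tL}f|^2\frac{\D t}{t}\Big)^{1/2},\qquad L=-\operatorname{div}A\nabla,
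\]
with rough complex coefficients $A$, kernel estimates may fail and $L^p$ bounds hold only in a restricted range \cite{Aus07}. Bernicot, Frey and Petermichl \cite{BFP16} found linear sparse bounds for operators of this type. The quadratic bound was then proved by Bailey, Brocchi and Reguera \cite[Thm.~1.6]{BBR20}. It is the input for the weighted estimates of that paper and of \cite{MRR25}. The purpose of this article is to give it an elementary proof.

We work on a locally compact separable metric space $(M,d)$ with a Borel measure $\mu$, and write $|E|=\mu(E)$. Balls have positive finite measure and, for some $\nu>0$,
\begin{equation}\label{e.doubling}
|B(x,r)|\lesssim (r/s)^\nu|B(x,s)|,\qquad x\in M,\ r\ge s>0.
\end{equation}
Implicit constants depend only on the constants in the hypotheses and on the parameters of the dyadic cubes. We put $\av{h}{p,E}=|E|^{-1/p}\|h\|_{L^p(E)}$.

Fix $1\le p_0<2<q_0\le\infty$ and $\eps>0$, and let $q_0^*=(q_0/2)'\in[1,\infty)$. A family $(T_t)_{t>0}$ of bounded linear operators on $L^2$ satisfies \emph{off-diagonal estimates} if
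\begin{equation}\label{e.OD}
\av{T_t(h\1_{B_1})}{q_0,B_2}\lesssim\Big(1+\frac{d(B_1,B_2)}{\sqrt t}\Big)^{-\nu-\eps}\av{h}{p_0,B_1}
\end{equation}
for all $h\in L^2$, all $t>0$ and all balls $B_1,B_2$ of radius $\sqrt t$.

\begin{assumption}\label{a.L}
The operator $L$ on $L^2$ is densely defined, injective and $\omega$-accretive with $0\le\omega<\pi/2$; that is, it is closed and its spectrum and numerical range lie in the closed sector $|\arg z|\le\omega$. The semigroup $(e^{-tL})_{t>0}$ satisfies \eqref{e.OD}.
\end{assumption}

In particular, $e^{-tL}$ is a bounded analytic semigroup on $L^2$. It tends strongly to the identity as $t\to0$. It tends strongly to $0$ as $t\to\infty$, because $\|Le^{-tL}\|\lesssim1/t$ and the injective operator $L$ has dense range; see \cite{Haa06,Kat76}.

\begin{assumption}\label{a.S}
We have $Sf=\big(\int_0^\infty|\cQ_tf|^2\frac{\D t}t\big)^{1/2}$, where the $\cQ_t$ are bounded linear operators on $L^2$, possibly vector-valued, and the following hold.
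\begin{enumerate}
\item[(a)] $S$ is bounded on $L^2$.
\item[(b)] $(\cQ_t)_{t>0}$ satisfies \eqref{e.OD}.
\item[(c)] There are $A_0>0$, an integer $N\ge1$ and operators $(\Theta_r)_{r>0}$ such that
\[
\cQ_s(tL)^Ne^{-tL}=\frac{s^{A_0}t^N}{(s+t)^{A_0+N}}\,\Theta_{s+t},\qquad s,t>0.
\]
\end{enumerate}
\end{assumption}

\begin{remark}
The hypotheses of \cite{BBR20} imply these, with $\eps=\nu+2$. That paper also assumes Gaussian decay for the semigroup, off-diagonal estimates at all scales for $\Theta_r$, a Cotlar inequality for $S$, and a growth condition $|B(x,r)|\simeq\varphi(r/s)|B(x,s)|$. We use none of them.
\end{remark}

Let $\sD$ be a finite union of adjacent dyadic systems on $M$. These systems and the dilates $5P$ are described in Section~\ref{s.dyadic}.

\begin{definition}
A family $\cS\subseteq\sD$ is \emph{sparse} if there are pairwise disjoint sets $F_P\subseteq P$, $P\in\cS$, with $|F_P|>\frac12|P|$.
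\end{definition}

\begin{theorem}\label{t.main}
Let $L$ and $S$ satisfy Assumptions \ref{a.L} and \ref{a.S}. If $f\in L^2$ and $g\in L^\infty$ have bounded support, then there is a sparse family $\cS\subseteq\sD$ such that
\begin{equation}\label{e.main}
\int_M(Sf)^2|g|\D\mu\le c\sum_{P\in\cS}\av{f}{p_0,5P}^2\,\av{g}{q_0^*,5P}\,|P|,
\end{equation}
with $c$ independent of $f$ and $g$.
\end{theorem}

This contains \cite[Thm.~1.6]{BBR20}, including the cases $p_0=1$ and $q_0=\infty$. The proof there follows Lacey \cite{Lac17} and Lerner \cite{Ler16}. Its main difficulty is the weak type $(p_0,p_0)$ of a grand maximal truncation of $S$, which is reduced to the bound for a second maximal operator in \cite[Prop.~4.6]{BFP16}. The general principles of Lorist \cite{Lor21} and of Lerner, Lorist and Ombrosi \cite[Thm.~3.4 and Rem.~4.4]{LLO22} can replace the iteration in that proof, but the weak-type bounds must still be supplied. A weak-type bound also underlies the recent quadratic domination of the intrinsic square function in \cite{DP26}.

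Our proof replaces this endpoint theory by one telescoping sum. Pass from large scales to small ones, and delete a cube from the support of $f$ as soon as the $L^{p_0}$ average of $f$ on it exceeds $\lambda$. Apply $e^{-tL}$ to what remains at scale $\sqrt t$, and call the squared $L^2$ norm of the result the \emph{stopped energy}. This energy stays bounded. Between deletions, its increase controls the square function. A deletion lowers it by at most a constant times $\lambda^2$ times the measure deleted, and no point is deleted twice. The argument needs neither the $H^\infty$ calculus of $L$ nor off-diagonal estimates for derivatives of the semigroup. Besides the semigroup facts above, we quote only the existence of dyadic cubes and the Cauchy--Schwarz inequality for sectorial forms.

Several of the ingredients have precedents. The stopped energy is modelled on Burkholder's estimate for the stopped square function of a martingale \cite[\S2]{Bur73}. Stopping on the averages of the inputs alone is the method of \cite{CCDO17,LM17} and, for square functions with regular kernels, of \cite{Bro20}. Inserting a cancellative factor into a vertical square function, so that the gradient can then be discarded, is a device used by Cometx and Ouhabaz \cite[\S4]{CO20}. Summing errors along a chain of cubes is standard; compare \cite[Prop.~3.1]{LLO22}. What appears to be new is the stopped energy estimate in this setting and its use to prove \eqref{e.main}.

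\subsection*{Structure of the paper}
Section~\ref{s.prelim} rewrites the hypotheses in a convenient form. Section~\ref{s.energy} contains the energy estimate, and Section~\ref{s.sparse} deduces Theorem~\ref{t.main} from it.

\section{Preliminaries}\label{s.prelim}

\subsection{Dyadic Cubes}\label{s.dyadic}
A dyadic system with parameters $0<c_0\le C_0$ and $0<\delta<1$ consists of partitions $\sD_k$, $k\in\mathbb Z$, of $M$ up to null sets. Each $Q\in\sD_k$ lies in a parent $\widehat Q\in\sD_{k-1}$ and has a centre $z_Q$ with
\[
B(z_Q,c_0\delta^k)\subseteq Q\subseteq B(z_Q,C_0\delta^k).
\]
By \cite[Thm.~4.1]{HK12}, there are finitely many such systems with the property that each ball of radius $r$ lies in a cube of diameter $\lesssim r$ from one of them. Their union is $\sD$. The proof takes place in a single system. A cube is always considered together with its generation, and between cubes $Q\subseteq R$ means that $Q$ is $R$ or a descendant of $R$.

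For $Q\in\sD_k$ put
\begin{gather*}
\ell(Q)=\ell_k=C_0\delta^k,\qquad I_Q=I_k=(\ell_{k+1}^2,\ell_k^2],\qquad 5Q=B(z_Q,5\ell_k),\\
Q^+=\bigcup\{R\in\sD_k: d(Q,R)\le\ell_k\}.
\end{gather*}
Then $Q\subseteq Q^+\subseteq5Q$, and $|5Q|\simeq|\widehat Q|\simeq|Q|$ by \eqref{e.doubling}. If $Q\subseteq R$, then $Q^+\subseteq R^+$. The convention chosen for $5Q$ is immaterial, see Remark~\ref{r.dilate}.

\subsection{Off-Diagonal Estimates}
For $h\in L^2$ and $Q\in\sD_k$, define the average with tails
\[
[h]_Q=\sum_{R\in\sD_k}w(Q,R)\av{h}{p_0,R},\qquad w(Q,R)=\Big(1+\frac{d(Q,R)}{\ell_k}\Big)^{-\nu-\eps}.
\]
The next two lemmas are routine; the second is a variant of \cite[Lem.~5.1]{BBR20}.

\begin{lemma}\label{l.schur}
Let $h\in L^2$ and $k\in\mathbb Z$.
\begin{enumerate}
\item[(i)] $\sum_{Q\in\sD_k}[h]_Q^2|Q|\lesssim\|h\|_2^2$.
\item[(ii)] Suppose that $h$ vanishes outside a union $V$ of cubes $R\in\sD_k$, each with $\av{h}{p_0,R}\le\lambda$. Then $\sup_{Q\in\sD_k}[h]_Q\lesssim\lambda$ and $\sum_{Q\in\sD_k}[h]_Q|Q|\lesssim\lambda|V|$.
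\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge0$, the cubes $R\in\sD_k$ with $d(Q,R)\le2^j\ell_k$ lie in the ball $B=B(z_Q,2^{j+3}\ell_k)$, and each satisfies $|B|\lesssim2^{j\nu}|R|$. So their number is $\lesssim2^{j\nu}$ and their total measure is $\lesssim2^{j\nu}|Q|$. Summing over $j$ gives
\[
\sum_Rw(Q,R)\lesssim1,\qquad\sum_Rw(Q,R)|R|\lesssim|Q|.
\]
Since $w$ is symmetric, (ii) follows. So does (i), because $[h]_Q^2\lesssim\sum_Rw(Q,R)\av{h}{2,R}^2$ by the Cauchy--Schwarz inequality and $p_0<2$.
\end{proof}

\begin{lemma}\label{l.OD}
Let $(T_t)$ satisfy \eqref{e.OD}, and let $h\in L^2$, $Q\in\sD_k$ and $0<t\le3\ell_k^2$.
\begin{enumerate}
\item[(i)] If $t\ge\ell_{k+1}^2$, then $\av{T_th}{q_0,Q}\lesssim[h]_Q$.
\item[(ii)] If $h=0$ on $Q^+$, then $\av{T_th}{q_0,Q}\lesssim(\sqrt t/\ell_k)^\eps\,[h]_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\ge k$ be least with $\ell_m\le\sqrt t$. Then $\ell_m\simeq\sqrt t$, so each cube of $\sD_m$ lies in a concentric ball of radius $\sqrt t$ and comparable measure. The cubes $R'\in\sD_m$ inside a given $R\in\sD_k$ satisfy $|R|\lesssim(\ell_k/\sqrt t)^\nu|R'|$. By Jensen's inequality,
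\[
\sum_{R'\subseteq R}\av{h}{p_0,R'}\lesssim\Big(\frac{\ell_k}{\sqrt t}\Big)^\nu\sum_{R'\subseteq R}\frac{|R'|}{|R|}\av{h}{p_0,R'}\le\Big(\frac{\ell_k}{\sqrt t}\Big)^\nu\av{h}{p_0,R}.
\]
Applying \eqref{e.OD} to each $h\1_{R'}$ and summing, we get
\[
\av{T_th}{q_0,Q}\le\max_{\substack{Q'\in\sD_m\\ Q'\subseteq Q}}\av{T_th}{q_0,Q'}
\lesssim\sum_{R\in\sD_k}\Big(\frac{\ell_k}{\sqrt t}\Big)^\nu\Big(1+\frac{d(Q,R)}{\sqrt t}\Big)^{-\nu-\eps}\av{h}{p_0,R}.
\]
In case (i) we have $\sqrt t\simeq\ell_k$, and we are done. In case (ii) only cubes with $d(Q,R)>\ell_k$ contribute, and their coefficients are $\lesssim(\sqrt t/\ell_k)^\eps w(Q,R)$.
\end{proof}

\subsection{A Pointwise Estimate}
Assumption \ref{a.S}(c) is used only in the following lemma. Put
\[
D_t=e^{-tL}-e^{-2tL},\qquad\tQ_t=\cQ_tD_t,\qquad\widetilde Sf=\Big(\int_0^\infty|\tQ_tf|^2\frac{\D t}t\Big)^{1/2}.
\]

\begin{lemma}\label{l.cancel}
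For all $t>0$,
\begin{equation}\label{e.cancel}
\tQ_t=2^{-A_0}\cQ_{2t}-3^{-A_0}\cQ_{3t}.
\end{equation}
Consequently $Sf\simeq\widetilde Sf$ almost everywhere, for every $f\in L^2$.
\end{lemma}

\begin{proof}
By (c), the operator $s^{-A_0}\cQ_sL^Ne^{-tL}$ depends only on $s+t$. Hence, for fixed $s,t>0$, the bounded operator
\[
T=s^{-A_0}\cQ_se^{-tL}-(s+t)^{-A_0}\cQ_{s+t}
\]
satisfies $TL^Ne^{-\tau L}=0$ for all $\tau>0$. So, for $h\in L^2$, the function $\tau\mapsto Te^{-\tau L}h$ has zero $N$th derivative and is a polynomial. It tends to $0$ at infinity, and therefore vanishes. Letting $\tau\to0$ gives $T=0$. The pairs $(t,t)$ and $(t,2t)$ now yield \eqref{e.cancel}.

The measure $\D t/t$ is dilation invariant, and $Sf<\infty$ almost everywhere by (a). Thus the triangle inequality in $L^2(\D t/t)$ gives $|\widetilde Sf-2^{-A_0}Sf|\le3^{-A_0}Sf$.
\end{proof}

\section{Boundedness of the Stopped Energy}\label{s.energy}

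This section proves the estimate that takes the place of the weak-type bounds.

\begin{theorem}\label{t.energy}
Let $f\in L^2$ and $\lambda\ge0$. Let $V_j\supseteq V_{j+1}\supseteq\cdots$ be sets of finite measure such that, up to a null set, $V_k$ is a union of cubes $Q\in\sD_k$ with $\av{f}{p_0,Q}\le\lambda$. Then the functions $f_k=f\1_{V_k}$ satisfy
\[
\sum_{k\ge j}\int_{I_k}\|D_tf_k\|_2^2\frac{\D t}t\lesssim\lambda^2|V_j|.
\]
\end{theorem}

\subsection{Dissipation}
We first treat a fixed function, by an argument of a standard kind that uses only accretivity.

\begin{lemma}\label{l.diss}
For $h\in L^2$ and $0<\sigma<\tau$,
\[
\int_\sigma^\tau\|D_th\|_2^2\frac{\D t}t\lesssim\|e^{-\sigma L}h\|_2^2-\|e^{-\tau L}h\|_2^2.
\]
\end{lemma}

\begin{proof}
Write $(\cdot,\cdot)$ for the inner product of $L^2$ and $a(u)=\re(Lu,u)\ge0$. The Cauchy--Schwarz inequality for sectorial forms \cite[Ch.~VI, \S1.2]{Kat76} states that
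\[
|(Lv,u)|\le\kappa\,a(v)^{1/2}a(u)^{1/2},\qquad\kappa=1+\tan\omega,
\]
for $u,v$ in the domain of $L$. With $v=e^{-sL}u$ it gives
\[
\frac{\mathrm d}{\mathrm ds}\|u-v\|_2^2=2\re(Lv,u-v)\le2\kappa\,a(v)^{1/2}a(u)^{1/2}-2a(v)\le\frac{\kappa^2}2a(u).
\]
Hence $\|u-e^{-tL}u\|_2^2\le\frac12\kappa^2t\,a(u)$. For $u=e^{-tL}h$ this reads
\[
\frac1t\|D_th\|_2^2\le\frac{\kappa^2}2a(e^{-tL}h)=-\frac{\kappa^2}4\frac{\mathrm d}{\mathrm dt}\|e^{-tL}h\|_2^2,
\]
and we integrate in $t$.
\end{proof}

\subsection{Proof of Theorem \ref{t.energy}}
A cube and its parent have comparable measure, so $\av{f_k}{p_0,Q}\lesssim\lambda$ for all $Q\in\sD_{k+1}$. Also, $V_k\setminus V_{k+1}$ is a union of cubes of $\sD_{k+1}$, up to a null set. By Lemma~\ref{l.schur}(ii),
\begin{equation}\label{e.jump}
\sup_{Q\in\sD_{k+1}}[f_k]_Q\lesssim\lambda,\qquad\sum_{Q\in\sD_{k+1}}[f_k-f_{k+1}]_Q|Q|\lesssim\lambda|V_k\setminus V_{k+1}|.
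\end{equation}
Write $H_k=e^{-\ell_k^2L}$ and define the stopped energy $E_k=\|H_kf_k\|_2^2$. Since $q_0>2$, Lemmas \ref{l.OD}(i) and \ref{l.schur}(ii) give
\begin{equation}\label{e.bounded}
0\le E_k\lesssim\sum_{Q\in\sD_k}[f_k]_Q^2|Q|\lesssim\lambda^2|V_j|.
\end{equation}
To estimate the cost of a deletion, use $|x|^2-|y|^2\le2|x||x-y|$ and then the Cauchy--Schwarz inequality on each cube of $\sD_{k+1}$. By Lemma~\ref{l.OD}(i) and \eqref{e.jump},
\[
\|H_{k+1}f_k\|_2^2-E_{k+1}\lesssim\sum_{Q\in\sD_{k+1}}[f_k]_Q\,[f_k-f_{k+1}]_Q|Q|\lesssim\lambda^2|V_k\setminus V_{k+1}|.
\]
Lemma~\ref{l.diss} therefore yields
\[
\int_{I_k}\|D_tf_k\|_2^2\frac{\D t}t\lesssim\|H_{k+1}f_k\|_2^2-E_k\le E_{k+1}-E_k+C\lambda^2|V_k\setminus V_{k+1}|.
\]
The right-hand side telescopes in $k$, and its partial sums are $\lesssim\lambda^2|V_j|$ by \eqref{e.bounded}.\qed

\section{Sparse Bounds}\label{s.sparse}

We now prove Theorem~\ref{t.main}. Choose $Q_0\in\sD$ containing the supports of $f$ and $g$, and work in its dyadic system. By Lemma~\ref{l.cancel}, the left-hand side of \eqref{e.main} is comparable to $\int_{Q_0}(\widetilde Sf)^2|g|\D\mu$, and it is finite by Assumption~\ref{a.S}(a). After replacing $Q_0$ by an ancestor, we may assume that the times $t\le\ell(Q_0)^2$ carry at least half of this integral. Thus
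\begin{equation}\label{e.start}
\int_M(Sf)^2|g|\D\mu\lesssim\sum_{Q\subseteq Q_0}\int_{I_Q}\int_Q|\tQ_tf|^2|g|\D\mu\frac{\D t}t.
\end{equation}
The function $g$ will be separated by H\"older's inequality,
\begin{equation}\label{e.holder}
\int_Q|u|^2|g|\D\mu\le\av{u}{q_0,Q}^2\av{g}{q_0^*,Q}|Q|.
\end{equation}

\subsection{Decomposition}
Let $K\ge1$ be a constant, to be fixed shortly. For $P\in\sD_j$ put
\[
\lambda_P=K\av{f}{p_0,P^+},\qquad\gamma_P=K\av{g}{q_0^*,P^+}.
\]
Call a cube $W\subseteq P^+$ of generation at least $j$ \emph{bad} for $P$ if $\av{f}{p_0,W}>\lambda_P$ or $\av{g}{q_0^*,W}>\gamma_P$. The maximal bad cubes are disjoint, so their total measure is at most $2|P^+|/K$. For $k\ge j$, let $V_k^P$ be what remains of $P^+$ after deleting the bad cubes of generation at most $k$, and let $f_k^P=f\1_{V_k^P}$. These sets satisfy the hypotheses of Theorem~\ref{t.energy} with $\lambda=\lambda_P$.

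Let $\ch(P)$ consist of the maximal cubes $Q\subseteq P$ such that $Q^+\not\subseteq V_k^P$, where $k$ is the generation of $Q$. For such a $Q$, some $R\in\sD_k$ with $d(Q,R)\le\ell_k$ lies in a maximal bad cube $W$, and then $Q\subseteq R^+\subseteq W^+$. Since $|W^+|\lesssim|W|$ and $|P^+|\lesssim|P|$, we can fix $K$ so that, for every $P$,
\[
\sum_{Q\in\ch(P)}|Q|\le\tfrac14|P|.
\]
In particular $P\notin\ch(P)$, which means that $V_j^P=P^+$.

Let $\cS$ be the family obtained from $Q_0$ by iterating $\ch$, including $Q_0$ itself. It is sparse, with $F_P=P\setminus\bigcup\ch(P)$. For $Q\subseteq Q_0$, let $\pi(Q)$ be the smallest $P\in\cS$ with $Q\subseteq P$. If $Q\in\sD_k$ and $\pi(Q)=P$, set $f_Q=f_k^P$. As $Q$ lies in no cube of $\ch(P)$, we have $Q^+\subseteq V_k^P$. Therefore
\begin{equation}\label{e.good}
f_Q=f\ \text{ on }Q^+,\qquad\av{g}{q_0^*,Q}\le\gamma_{\pi(Q)}.
\end{equation}
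Moreover $f_P=f\1_{P^+}$ for $P\in\cS$, so $f_{Q_0}=f$.

In the term of \eqref{e.start} indexed by $Q$, write $f=f_Q+(f-f_Q)$. Let $\mathrm I_{\mathsf{in}}$ and $\mathrm I_{\mathsf{out}}$ be the sums obtained on replacing $f$ by $f_Q$ and by $f-f_Q$, respectively. Since $P^+\subseteq5P$ and $|5P|\lesssim|P^+|$, it suffices to show that
\begin{equation}\label{e.goal}
\mathrm I_{\mathsf{in}}+\mathrm I_{\mathsf{out}}\lesssim\sum_{P\in\cS}\lambda_P^2\gamma_P|P|.
\end{equation}

\subsection{In term}
Here we use the factorisation $\tQ_t=\cQ_tD_t$. Fix $P\in\cS\cap\sD_j$. By \eqref{e.holder}, \eqref{e.good} and Lemma~\ref{l.OD}(i), the cubes with $\pi(Q)=P$ contribute at most a constant times
\[
\gamma_P\sum_{k\ge j}\int_{I_k}\sum_{Q\in\sD_k}[D_tf_k^P]_Q^2|Q|\frac{\D t}t
\lesssim\gamma_P\sum_{k\ge j}\int_{I_k}\|D_tf_k^P\|_2^2\frac{\D t}t
\lesssim\gamma_P\lambda_P^2|P|.
\]
The two inequalities are Lemma~\ref{l.schur}(i) and Theorem~\ref{t.energy}. Summing over $P$ bounds $\mathrm I_{\mathsf{in}}$.

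\subsection{Out term}
Here we use \eqref{e.cancel} and off-diagonal decay. For each proper descendant $R$ of $Q_0$, put $h_R=f_{\widehat R}-f_R$; all sums over $R$ below are restricted to such cubes. By \eqref{e.good}, $h_R$ vanishes on $R^+$. So \eqref{e.cancel} and Lemma~\ref{l.OD}(ii) give
\begin{equation}\label{e.decay}
\av{\tQ_th_R}{q_0,R}\lesssim\Big(\frac{\sqrt t}{\ell(R)}\Big)^\eps[h_R]_R,\qquad0<t\le\ell(R)^2.
\end{equation}
Since $f_{Q_0}=f$, we have $f-f_Q=\sum_{R\supseteq Q}h_R$. For $t\in I_Q$ the geometric sum $\sum_{R\supseteq Q}(\sqrt t/\ell(R))^\eps$ is bounded. By the Cauchy--Schwarz inequality,
\[
|\tQ_t(f-f_Q)|^2\lesssim\sum_{R\supseteq Q}\Big(\frac{\ell(R)}{\sqrt t}\Big)^\eps|\tQ_th_R|^2.
\]
The sets $Q\times I_Q$ with $Q\subseteq R$ tile $R\times(0,\ell(R)^2]$. Hence, by \eqref{e.holder} and \eqref{e.decay},
\begin{equation}\label{e.out}
\mathrm I_{\mathsf{out}}\lesssim\sum_R\int_0^{\ell(R)^2}\Big(\frac{\ell(R)}{\sqrt t}\Big)^\eps\int_R|\tQ_th_R|^2|g|\D\mu\frac{\D t}t
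\lesssim\sum_R[h_R]_R^2\av{g}{q_0^*,R}|R|.
\end{equation}

Fix $P\in\cS\cap\sD_j$, and consider $R\in\sD_{k+1}$ with $\pi(\widehat R)=P$. Then $\av{g}{q_0^*,R}\lesssim\av{g}{q_0^*,\widehat R}\le\gamma_P$. There are two cases:
\begin{itemize}
\item $\pi(R)=P$, and then $h_R=f_k^P-f_{k+1}^P$;
\item $R\in\ch(P)$, and then $h_R=f_k^P\1_{M\setminus R^+}$.
\end{itemize}
In both cases $|h_R|\le|f_k^P|$, so $[h_R]_R\lesssim\lambda_P$ by the first bound in \eqref{e.jump}. These cubes therefore contribute to \eqref{e.out} at most a constant times
\[
\gamma_P\lambda_P\sum_{k\ge j}\sum_{R\in\sD_{k+1}}[f_k^P-f_{k+1}^P]_R|R|+\gamma_P\lambda_P^2\sum_{R\in\ch(P)}|R|.
\]
The sets $V_k^P\setminus V_{k+1}^P$ are disjoint subsets of $P^+$, so the second bound in \eqref{e.jump} shows that this is $\lesssim\gamma_P\lambda_P^2|P|$. Summing over $P$ completes the proof of \eqref{e.goal}, and of Theorem~\ref{t.main}.\qed

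\begin{remark}\label{r.dilate}
A standard argument gives \eqref{e.main}, for another sparse family, with $P$ in place of $5P$. The theorem therefore holds for any definition of the dilate such that $P\subseteq5P$ and $|5P|\lesssim|P|$.

To see this, put $\alpha(Q)=\av{f}{p_0,Q}^2\av{g}{q_0^*,Q}$. For $P\in\cS$, choose $\overline P\in\sD$ containing $5P$ and of diameter $\lesssim\ell(P)$. The sum in \eqref{e.main} is $\lesssim\sum_P\alpha(\overline P)|F_P|$. At the cost of a constant, keep only the cubes $\overline P$ from the system that contributes most. Select the maximal sets among them, which exist since their diameters are bounded. Inside each selected cube $R$, select the maximal $\overline P$ on which one of the two averages exceeds five times its value on $R$, and iterate. These cubes cover at most $2/5$ of $R$, so the selected family $\cS'$ is sparse. If $R$ is the smallest selected cube containing $\overline P$, then $\alpha(\overline P)\le125\,\alpha(R)$ and $F_P\subseteq R$. The sets $F_P$ are disjoint, so the sum that we kept is at most $125\sum_{R\in\cS'}\alpha(R)|R|$.
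\end{remark}

\end{document}
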